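\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\aff}[1]{\widetilde{#1}}
\newcommand{\maj}{\operatorname{maj}}
\newcommand{\qbi}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title[Counting fully commutative involutions]{A short enumeration of fully commutative involutions in classical Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biagioli, Jouhet and Nadeau counted the fully commutative involutions of the classical finite and affine Coxeter groups by length, and those of the finite ones by major index. We give a short, self-contained proof of their formulas and of the resulting periodicity. The classification of fully commutative heaps is replaced by a lemma on how a zigzag word can be continued, which treats double bonds and forks together. The bijections with integer partitions are replaced by one recurrence.
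\end{abstract}

\maketitle

\section*{Introduction}

The \emph{fully commutative} (FC) elements of a Coxeter group $W$ are those whose reduced words form a single commutation class. Their general theory is due to Stembridge~\cite{St1}, who also counted them, and the involutions among them, in the finite types~\cite{St3}. Biagioli, Jouhet and Nadeau classified the FC elements of the affine types in~\cite{BJN1}. From that classification they derived in~\cite{BJN2} the enumeration of the set $\bar W^{FC}$ of FC involutions for every classical finite or affine group $W$.

\medskip

This note gives a simpler proof of that enumeration, which has two parts. The first is the distribution of the major index in types $A$, $B$ and $D$ (Proposition~\ref{prop:maj}). In type $B$, for example,
\[
\sum_{w\in \bar B_n^{FC}}q^{\maj(w)}=\sum_{h=1}^nq^h\sum_{i=0}^{h-1}\qbi{h-1}{i}+\qbi{n}{\fl{n/2}}.
\]
The second is the length generating function in all seven classical families (Propositions~\ref{prop:finite}, \ref{prop:affA} and~\ref{prop:affBCD}). In the affine families its coefficients are ultimately periodic, and the following numbers are periods:
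\[
\begin{array}{l||c|c|c|c}
\textsc{Type}&\aff A_{n-1}\ (n\text{ even})&\aff C_n&\aff B_{n+1}&\aff D_{n+2}\\ \hline
\textsc{Period}&n&2n+2&(2n+1)(2n+2)&2n+2
\end{array}
\]
These statements are Propositions 2.3, 2.5, 2.7, 3.1, 3.3 and 3.4 of~\cite{BJN2}. We also find the exact length at which periodicity begins in type $\aff A$. We do not revisit the side results of~\cite{BJN2} on descent numbers, on the Robinson--Schensted correspondence, or on cells.

\medskip

The proof in~\cite{BJN2} imports from~\cite{BJN1} a partition of the FC heaps of type $\aff C$ into five families, along with its transfer to types $\aff B$ and $\aff D$. The later papers~\cite{JN,BBJN}, which obtain minimal periods and closed forms, rest on the same classification. We use none of it. From the theory of Coxeter groups we need only Tits' solution of the word problem and the finiteness of the proper standard parabolic subgroups of an irreducible affine group. Our starting point is that an FC word can prolong a zigzag only by zigzagging further (Lemma~\ref{lem:continue}). This yields a single dichotomy, Proposition~\ref{prop:dichotomy}, that serves all types except $\aff A$, where a three-line argument suffices. For the major index, \cite{BJN2} uses several transformations of paths, Frobenius coordinates, and separate bijections for even and odd rank in type $D$. Here all three types follow from the recurrence~\eqref{eq:rec}.

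\medskip

Several ingredients are borrowed. Alternating elements, their encoding by walks, zigzags, and the walk decompositions of Section~\ref{sec:length} come from~\cite{BJN1,BJN2}; our hooks are the peaks of those papers. The idea of following two consecutive occurrences of a generator along the Coxeter graph is used in~\cite[Proposition~2.1]{BJN1}, after Green~\cite{Gr}. Zigzags of type $\aff C$ were studied earlier by Ernst~\cite{Er}, and they also appear in the normal forms of Al Harbat~\cite{AH}. The major index formula in type $A$ is due to Barnabei, Bonetti, Elizalde and Silimbani~\cite{BBES1}; see also Dahlberg~\cite{Da}. The same four authors~\cite{BBES2} refined it by fixed points and treated $321$-avoiding centrosymmetric involutions by a recurrence; theirs is the work closest to Section~\ref{sec:maj}. Our recurrence is a termwise form of the Goldman--Rota recurrence for Galois numbers~\cite{GR}.

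\medskip

Section~\ref{sec:words} describes the FC involutions. Section~\ref{sec:maj} counts them by major index, and Section~\ref{sec:length} by length.

\section{Fully commutative words, walks and zigzags}\label{sec:words}

\subsection{Coxeter graphs, length and major index}

Write $m_{st}$ for the order of the product of two generators $s,t$, and call them \emph{neighbors} if $m_{st}\ge3$. For $n\geq2$, the graph of $A_{n-1}$ is the path $s_1,\dots,s_{n-1}$, with all labels equal to $3$. We may attach to $s_{n-1}$ a \emph{right end} of one of two kinds:
\begin{itemize}
\item a \emph{double bond}: one generator $s_n$, with $m_{s_{n-1}s_n}=4$;
\item a \emph{fork}: two commuting generators $s_n,s_{n+1}$, each joined to $s_{n-1}$ with label~$3$.
\end{itemize}
This gives $B_n$ and $D_{n+1}$ respectively. Attaching also a \emph{left end} to $s_1$ gives $\aff C_n$ (two double bonds), $\aff B_{n+1}$ (a double bond on the left and a fork on the right) and $\aff D_{n+2}$ (two forks).

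\emph{Column $i$} is $\{s_i\}$ for $0<i<n$, and columns $0$ and $n$ are the two ends. We regard $A_{n-1}\subset B_n\subset\aff C_n$ and $D_{n+1}\subset\aff B_{n+1}$ as parabolic subgroups, so that words of finite type have no letter in column $0$. The graph of $\aff A_{n-1}$, for $n\ge3$, is a cycle with labels $3$, and its columns are the $\{s_i\}$ with $i$ taken modulo $n$.

The length of $w$ is denoted by $\ell(w)$. A generator $s$ is a \emph{descent} of $w$ if $\ell(ws)<\ell(w)$, and in the finite types $\maj(w)$ is the sum of the indices of the descents. The identity counts as an involution.

\subsection{Gaps}

Two words are \emph{equivalent} if they differ by commutations, and an \emph{FC word} is a reduced word of an FC element. By Tits' theorem (see~\cite[Theorem~3.3.1]{BB} and~\cite[Proposition~2.1]{St1}), a word is FC if and only if no equivalent word has a factor $ss$, or a factor $sts\cdots$ of length $m_{st}\ge3$. In particular, factors and reversals of FC words are FC.

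The \emph{projections} of a word are its subwords on the sets $\{s,t\}$, where $s$ and $t$ are equal or neighbors. Two words are equivalent exactly when they have the same projections: in that case the first letter of one can be moved to the front of the other, and induction applies. Hence, for an FC word,
\begin{itemize}
\item it represents an involution if and only if its projections are palindromes;
\item $s$ is a descent if and only if $s$ occurs and no neighbor of $s$ comes after its last occurrence.
\end{itemize}

An \emph{$s$-gap} is the factor lying between two consecutive occurrences of $s$. It is \emph{thin} if exactly one of its letters is a neighbor of $s$.

\begin{lemma}\label{lem:gaps}
A word is FC if and only if the following conditions hold.
\begin{enumerate}
\item[(i)] Every $s$-gap contains a neighbor of $s$.
\item[(ii)] If an $s$-gap is thin, with neighbor $t$, then $m_{st}=4$ and no thin $t$-gap starts or ends at this occurrence of $t$.
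\end{enumerate}
\end{lemma}

\begin{proof}
The conditions depend only on the projections, and they fail in the presence of a forbidden factor. Conversely, if (i) fails, commutations produce $ss$. If an $s$-gap is thin, both letters $s$ can be moved next to $t$, producing $sts$. If moreover a thin $t$-gap starts or ends at this $t$, its only neighbor is one of these two letters $s$. The other $t$ can then be moved next to that $s$, producing $stst$ or $tsts$.
\end{proof}

\subsection{Alternating involutions and walks}

A word is \emph{alternating} if every $s_i$-gap with $0<i<n$ (with any $i$, in type $\aff A$) meets both columns $i-1$ and $i+1$.

Consider an alternating FC word. The occurrences of $s_{n-1}$ cut the letters of column $n$ into groups, and we call the nonempty groups \emph{blocks}. Blocks of column $0$ are defined likewise, and in the other columns each letter is a block. Thus the blocks of two adjacent columns alternate. By Lemma~\ref{lem:gaps}(i), no block repeats a letter. Two consecutive blocks of a fork are separated by a single neighbor, so by (ii) they have no common letter. A fork therefore carries either one \emph{double block}, made of both its generators, or one-letter blocks in which its two generators alternate. The \emph{height} $h_i$ is the number of blocks in column $i$.

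A \emph{walk} of length $n$ is a sequence $(h_0,\dots,h_n)$ of nonnegative integers in which each step satisfies $|h_i-h_{i-1}|=1$ or $h_i=h_{i-1}=0$. Steps of the second kind are \emph{horizontal}. A \emph{peak} is an index $0<i<n$ with $h_{i-1}<h_i>h_{i+1}$.

\begin{proposition}\label{prop:walks}
Alternating FC involutions are in bijection with the following data.
\begin{enumerate}
\item A walk $(h_0,\dots,h_n)$, with $h_0=0$ in the finite types, $h_0=h_n=0$ in type $A$, and $h_0=h_n$ in type $\aff A$. Each fork must have zero or odd height.
\item For each fork of odd height, one of the two alternating fillings by one-letter blocks or, if the height is $1$, the double block.
\end{enumerate}
The length is the sum of the heights of the columns, plus $1$ for each double block. In the finite types, the descents are the $s_i$ with $i$ a peak, together with the letters of the last block of column $n$ if $h_n>h_{n-1}$.
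\end{proposition}

\begin{proof}
The projections are palindromes exactly when, for any two adjacent columns, the sequence of their blocks is a palindrome. An alternating sequence is a palindrome exactly when it is empty or has odd length. Applied to two adjacent columns, this says that $(h_i)$ is a walk. Applied to the one-letter blocks of a fork, it says that their number is zero or odd. Of two adjacent columns, the higher one supplies the first and the last block. So the data determine the projections, hence the element, and the descents are as stated.

Given the data, place the $k$th block of column $i$ at time $2k-h_i-1$, and read the blocks by increasing time, breaking ties arbitrarily. The resulting word is alternating and has palindromic projections. Its only thin gaps are those of an end generator at a double bond, so it is FC by Lemma~\ref{lem:gaps}.
\end{proof}

\subsection{Zigzags and hooks}

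In Lemmas~\ref{lem:continue} and~\ref{lem:hook} and Proposition~\ref{prop:dichotomy}, both ends are present and each may be of either kind. These statements therefore have \emph{mirror} versions, with left and right exchanged.

Let $z$ and $z'$ be the products of the generators of column $n$ and of column $0$. At a fork the two letters may come in either order, independently at each occurrence. A \emph{zigzag} is a finite factor of the infinite word
\[
Z=\cdots z'\,s_1\cdots s_{n-1}\,z\,s_{n-1}\cdots s_1\,z'\,s_1\cdots s_{n-1}\,z\cdots .
\]
Each gap of $Z$ contains exactly two neighbors, except for the gaps consisting of the end generator of a double bond. By Lemma~\ref{lem:gaps}, zigzags are FC.

\begin{lemma}\label{lem:continue}
Let $Y$ be a zigzag, and let $s$ occur in $Y$ at some position other than the first. If $Ys$ is FC, then $Ys$ is a zigzag. By reversal, the same holds for $sY$, with ``last'' in place of ``first''.
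\end{lemma}

\begin{proof}
Extend $Y$ to $Z$, and let $\gamma$ be the $s$-gap of $Z$ that starts at the last $s$ of $Y$. The last neighbor of $s$ in $\gamma$ is immediately followed by $s$, or by a product $z$ or $z'$ containing $s$. So if $Y$ reaches this neighbor, then $Ys$ is a zigzag.

Otherwise the last $s$-gap of $Ys$ has fewer neighbors than $\gamma$. By Lemma~\ref{lem:gaps} it is thin, its neighbor $t$ satisfies $m_{st}=4$, and $\gamma$ has two neighbors. Then $t$ is not the end generator of the double bond, for in that case $\gamma$ would consist of $t$ alone. So $s$ is the end generator. As the last $s$ of $Y$ is not its first letter, it lies in a factor $tst$ of $Y$. This thin $t$-gap contradicts Lemma~\ref{lem:gaps}(ii).
\end{proof}

For $0<j<n$, the \emph{hook} $K_j$ is the zigzag $s_j\cdots s_{n-1}\,z\,s_{n-1}\cdots s_j$. Every generator of a column $\ge j$ occurs in $K_j$ at a position other than the first, and at a position other than the last. In $Z$, this hook is flanked by letters of column $j-1$. Lemma~\ref{lem:continue} therefore gives:
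\begin{equation}\label{eq:flank}
\text{in an FC word, the letters adjacent to a factor $K_j$ lie in columns $<j$.}
\end{equation}

\begin{lemma}\label{lem:hook}
Let $0<j<n$. If $s_jvs_j$ is FC and all letters of $v$ lie in columns $>j$, then $s_jvs_j=K_j$.
\end{lemma}

\begin{proof}
We use downward induction on $j$. For $j=n-1$, Lemma~\ref{lem:gaps} shows that $v$ is nonempty, repeats no letter, and is not a single letter of a fork. Hence $v=z$. For $j<n-1$, it shows that $v$ contains $s_{j+1}$ at least twice. By induction $v$ has a factor $K_{j+1}$, and~\eqref{eq:flank} forces $v=K_{j+1}$.
\end{proof}

\begin{proposition}\label{prop:dichotomy}
Let $0<j<n$, and suppose that an FC word has an $s_j$-gap missing column $j-1$. Then it is equivalent either to a word $uK_jv$ with all letters of $u$ and $v$ in columns $<j$, or to a zigzag containing every generator.
\end{proposition}

\begin{proof}
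The letters of the gap that lie in columns $<j-1$ commute with all letters of columns $\ge j$, so we can move them out. By Lemma~\ref{lem:hook}, the word becomes $uK_jv$.

Suppose that $u$ or $v$ has a letter in a column $\ge j$. By reversal we may assume that $v$ does. Write $v=v_1sv_2$, where $s$ is the first such letter. If $s$ were in a column $>j$, it would commute with $v_1$, contradicting~\eqref{eq:flank}. So $s=s_j$, and the mirror of Lemma~\ref{lem:hook} gives $s_jv_1s_j=s_j\cdots s_1z's_1\cdots s_j$. Hence $K_jv_1s_j$ is a zigzag in which every generator occurs at an interior position. Applying Lemma~\ref{lem:continue} to the remaining letters one at a time shows that $uK_jv$ is a zigzag.
\end{proof}

\begin{corollary}[Finite types]\label{cor:finite}
All FC words of $A_{n-1}$ are alternating. The non-alternating FC involutions of $B_n$, or of $D_{n+1}$, are in bijection with the FC involutions $y\neq1$ of $A_{n-1}$: the generator $s_j$ of largest index in $y$ occurs once, and is replaced by $K_j$. This bijection preserves descents.
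\end{corollary}

\begin{proof}
Both alternatives of Proposition~\ref{prop:dichotomy} involve column $n$. So in an FC word avoiding column $n$, every $s_i$-gap with $0<i<n$ meets column $i-1$. By the mirror statement, in an FC word avoiding column $0$, every such gap meets column $i+1$. This proves the first assertion.

Take a non-alternating FC word of $B_n$ or $D_{n+1}$, and let $j$ be least such that some $s_j$-gap misses column $j-1$. The word is equivalent to some $uK_jv$ as in Proposition~\ref{prop:dichotomy}. Every gap of $us_jv$ meets both adjacent columns, so $us_jv$ is an FC word of $A_{n-1}$.

Conversely, a nonempty FC word of $A_{n-1}$ is alternating, so its largest generator $s_j$ occurs once. Write it as $us_jv$. Each gap of $uK_jv$ is either a gap of $K_j$, or an $s_i$-gap with $i<j$ meeting both adjacent columns. Hence $uK_jv$ is FC by Lemma~\ref{lem:gaps}, and $j$ is again the least index as above.

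Replacing $s_j$ by $K_j$ doubles the unique $s_j$ in the projections on columns $\le j$, and the projections of $K_j$ are palindromes. So the replacement is a bijection on equivalence classes, and it matches involutions with involutions. It preserves descents because $s_j$ is the only descent of $K_j$.
\end{proof}

For instance, the walk $(0,1,2,1,0,0)$ gives the involution $s_2s_1s_3s_2$ of $A_4$, whose image in $B_5$ is $s_2s_1\,s_3s_4s_5s_4s_3\,s_2$.

\begin{corollary}[Affine types]\label{cor:affine}
All FC words of $\aff A_{n-1}$ are alternating. In $\aff C_n$, $\aff B_{n+1}$ and $\aff D_{n+2}$, all but finitely many FC elements are alternating or zigzags.
\end{corollary}

\begin{proof}
In type $\aff A$, suppose that some gap misses an adjacent column. Take a shortest one, say an $s_i$-gap without $s_{i-1}$. By Lemma~\ref{lem:gaps} it contains $s_{i+1}$ twice. It therefore contains a shorter $s_{i+1}$-gap without $s_i$, a contradiction.

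In the other types, consider an FC word that is neither alternating nor equivalent to a zigzag. By Proposition~\ref{prop:dichotomy} or its mirror, some end generator occurs in it exactly once. On each side of that letter stands a reduced word of a proper standard parabolic subgroup, and such subgroups are finite.
\end{proof}

\section{Counting by major index}\label{sec:maj}

The $q$-binomial coefficient $\qbi{n}{j}$ is taken to be zero unless $0\le j\le n$. Put
\[
a_n=\qbi{n}{\fl{n/2}},\qquad G_n=\sum_{j=0}^n\qbi{n}{j},\qquad
c_n=\begin{cases}a_n&\text{if $n$ is even,}\\ 0&\text{if $n$ is odd.}\end{cases}
\]
In this section all walks start at height $0$, and a walk has weight $q^p$, where $p$ is the sum of its peaks.

\begin{lemma}\label{lem:peaks}
For $n,k\ge0$, the walks of length $n$ ending at height $k$ have total weight
\[
f_n(k)=\qbi{n}{\fl{(n-k)/2}}.
\]
\end{lemma}

\begin{proof}
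This is clear for $n\le1$. The last step of a walk ending at height $k$ starts at height $k-1$ (at height $0$ if $k=0$) or at height $k+1$. It creates a peak, at $n-1$, exactly when the last three heights are $k,k+1,k$. With the convention $f_{n-1}(-1)=f_{n-1}(0)$, we get for $n\ge2$
\begin{equation}\label{eq:rec}
f_n(k)=f_{n-1}(k-1)+f_{n-1}(k+1)+(q^{n-1}-1)f_{n-2}(k).
\end{equation}
The claimed values respect the convention, since $\qbi{n-1}{\fl{n/2}}=\qbi{n-1}{\fl{(n-1)/2}}$. They also satisfy~\eqref{eq:rec}: with $j=\fl{(n-k)/2}$, it suffices to combine
\[
\qbi{n}{j}=q^j\qbi{n-1}{j}+\qbi{n-1}{j-1}
\quad\text{and}\quad
(q^j-1)\qbi{n-1}{j}=(q^{n-1}-1)\qbi{n-2}{j-1}.\qedhere
\]
\end{proof}

Summing over even and over odd $k$, we find that the walks of length $n$ with even and with odd final height have total weights
\begin{equation}\label{eq:parity}
G_n^e=\sum_{j\le n/2}\qbi{n}{j}=\frac{G_n+c_n}2,\qquad
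G_n^o=\sum_{j<n/2}\qbi{n}{j}=\frac{G_n-c_n}2 .
\end{equation}
In particular, all walks of length $n$ together have weight $G_n$.

The cases $n=1$ below refer to $A_0=\{1\}$, $B_1=\langle s_1\rangle$ and $D_2=\langle s_1\rangle\times\langle s_2\rangle$. For these groups Proposition~\ref{prop:walks} and Corollary~\ref{cor:finite} hold trivially, every element being alternating.

\begin{proposition}\label{prop:maj}
For $n\geq1$,
\begin{align}
\sum_{w\in\bar A_{n-1}^{FC}}q^{\maj(w)}&=a_n,\label{eq:majA}\\
\sum_{w\in\bar B_n^{FC}}q^{\maj(w)}&=\sum_{h=1}^nq^hG_{h-1}+a_n,\label{eq:majB}\\
\sum_{w\in\bar D_{n+1}^{FC}}q^{\maj(w)}&=P_n+(q^{2n+1}-q^n)a_{n-1}+a_{n+1},\label{eq:majD}
\end{align}
where
\[
P_n=\sum_{h=1}^{n-1}q^hG_{h-1}+\frac{q^n(1+q)}2\,(G_{n-1}+c_{n-1})+\Delta_n,
\]
with $\Delta_n=0$ for even $n$, and $\Delta_n=\sum_{h=1}^{(n-1)/2}q^{n-h}\qbi{n-h-1}{(n-1)/2}$ for odd $n$.
\end{proposition}

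\begin{proof}
\emph{Type $A$.} By Corollary~\ref{cor:finite} and Proposition~\ref{prop:walks}, the sum is $f_n(0)=a_n$. Corollary~\ref{cor:finite} then shows that the non-alternating involutions contribute $a_n-1$ in types $B$ and $D$.

\smallskip
\emph{Type $B$.} A nonzero walk is determined by the position $h$ of its last up step and by its first $h-1$ steps, which are arbitrary. The descents of the corresponding involution are given by $h$ and by the peaks of this initial walk. So the alternating involutions contribute $1+\sum_{h=1}^nq^hG_{h-1}$, which proves~\eqref{eq:majB}. Since $h$ is a peak only when $h<n$, the same decomposition gives
\begin{equation}\label{eq:galois}
G_n=1+\sum_{h=1}^{n-1}q^hG_{h-1}+G_{n-1}.
\end{equation}

\smallskip
\emph{Type $D$.} The letters of the last block of the fork are descents exactly when the last step goes up. Hence the contributions are as follows:
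\[
\begin{array}{ll}
\text{empty fork:}& a_n,\\
\text{double block:}& f_n(1)+(q^{2n+1}-1)a_{n-1},\\
\text{one-letter blocks:}& 2G_n^o+(q^n+q^{n+1}-2)G_{n-1}^e,\\
\text{non-alternating:}& a_n-1.
\end{array}
\]
By~\eqref{eq:rec} we have $a_{n+1}=a_n+f_n(1)+(q^n-1)a_{n-1}$, so the first two lines add up to $a_{n+1}+(q^{2n+1}-q^n)a_{n-1}$. By~\eqref{eq:parity} and~\eqref{eq:galois}, the last two add up to
\[
\sum_{h=1}^{n-1}q^hG_{h-1}+\frac{q^n(1+q)}2\,(G_{n-1}+c_{n-1})+(a_n-c_n-c_{n-1}).
\]
The last bracket vanishes for even $n$. For $n=2m+1$, the two $q$-Pascal rules show that it equals
\[
\qbi{2m+1}{m+1}-\qbi{2m}{m}=q^{m+1}\qbi{2m}{m+1}=\sum_{r=m}^{2m-1}q^{r+1}\qbi{r}{m}=\Delta_n.\qedhere
\]
\end{proof}

\section{Counting by length}\label{sec:length}

Write $\bar W^{FC}(t)=\sum_{w\in\bar W^{FC}}t^{\ell(w)}$. From now on, $x$ marks the length of a walk and $t$ marks the sum of its heights.

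\subsection{Finite types}

Among the walks that start at height $0$ and have no horizontal step, let $M(x)$, $Q(x)$ and $Q^o(x)$ count those ending at height $0$, at any height, and at an odd height, respectively. The first return to $0$ gives $M(x)=1+tx^2M(x)M(tx)$. Cutting at the last visits to heights $0,\dots,k-1$ shows that those ending at height $k$ are counted by
\begin{equation}\label{eq:height}
M(x)\prod_{i=1}^kxt^iM(t^ix).
\end{equation}
Summing over all $k$, and over odd $k$, yields
\[
Q(x)=M(x)\bigl(1+xtQ(tx)\bigr),\qquad Q^o(x)=xtM(x)M(tx)\bigl(1+xt^2Q^o(t^2x)\bigr).
\]
Allowing horizontal steps multiplies each of these series by $1/(1-xM(x))$, as one sees by cutting a walk at its horizontal steps.

\begin{proposition}\label{prop:finite}
With the convention $\bar B_0^{FC}(t)=\bar D_1^{FC}(t)=1$,
\begin{align*}
\sum_{n\ge1}\bar A_{n-1}^{FC}(t)x^n&=\frac{M(x)}{1-xM(x)}-1,\\
\sum_{n\ge0}\bar B_n^{FC}(t)x^n&=\frac{Q(x)}{1-xM(x)}+\frac{x^2t^3}{1-xt^2}\,\frac{M(x)M(tx)}{1-xM(x)},\\
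\sum_{n\ge0}\bar D_{n+1}^{FC}(t)x^n&=\frac{M(x)+2Q^o(x)}{1-xM(x)}+\frac{xt^2}{1-xt^2}\,\frac{M(x)M(tx)}{1-xM(x)}.
\end{align*}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:walks}, the first term of each formula counts the alternating involutions without a double block. This settles type $A$.

An FC involution of type $A$ with largest generator $s_j$ is given by a walk $(h_0,\dots,h_j)$ from height $0$ to height $1$. By~\eqref{eq:height}, such walks are counted by $xtM(x)M(tx)/(1-xM(x))$. Passing to $n>j$ and replacing $s_j$ by $K_j$ multiplies the weight by $(xt^2)^{n-j}$ in type $B$, and by $t(xt^2)^{n-j}$ in type $D$. In type $D$, the involutions with a double block supply the term $n=j$. Summing the geometric series gives the second terms.
\end{proof}

\subsection{Affine type $\aff A_{n-1}$}

Call a walk \emph{closed} if $h_0=h_n$, and let its \emph{area} be $h_1+\dots+h_n$. Let $\check O_n(t)$ count by area the closed walks of length $n$ with minimum $0$ and no horizontal step.

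\begin{proposition}\label{prop:affA}
We have
\[
\bar{\aff A}_{n-1}^{FC}(t)=\frac{t^n\check O_n(t)}{1-t^n}+[x^n]\,\frac{M(x)\bigl(1+tx^2\,\frac{\partial(xM)}{\partial x}(tx)\bigr)}{1-xM(x)}.
\]
For odd $n$ this is a polynomial. For even $n$, its coefficients satisfy $b_{\ell+n}=b_\ell$ for all $\ell>(n/2-1)^2$, but not for $\ell=(n/2-1)^2$.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:affine} and Proposition~\ref{prop:walks}, we must count closed walks by area. A closed walk with minimum $r\ge1$ is obtained by raising by $r$ a walk counted by $\check O_n$, which adds $rn$ to the area. This gives the first term.

The closed walks with $h_0=0$ are counted by $M(x)/(1-xM(x))$. If $h_0>0$ and the minimum is $0$, read the walk cyclically. It splits into a walk from $0$ to $0$ and the excursion above $0$ that contains the position $0$. An excursion of length $k+2$ offers $k+1$ choices for this position. So the marked excursions are counted by
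\[
\sum_{k\ge0}(k+1)t^{k+1}x^{k+2}\,[x^k]M(x)=tx^2\,\frac{\partial(xM)}{\partial x}(tx).
\]
This gives the second term.

For odd $n$, every closed walk has a horizontal step, so $\check O_n=0$. Let $n=2m$. Raising walks by $1$ shows that $b_{\ell+n}-b_\ell$ is the number of closed walks of area $\ell+n$ with minimum $0$, minus the number of closed walks of area $\ell$ with a horizontal step. A walk of the first kind has area at most $m^2$, because each height is at most the cyclic distance to a zero. So the first number vanishes for $\ell\geq(m-1)^2$. A walk of the second kind has at least two horizontal steps. Deleting two of them shows that its area is at most $(m-1)^2$, and this value is attained. The last assertion follows.
\end{proof}

\begin{remark}
In particular the sequence is periodic from length $1+n^2/4$ on, which is the value given in~\cite{BJN2}. Periodicity actually begins earlier: for $\aff A_3$ the sequence is $1,4,2,0,4,0,2,0,4,\dots$. The proposition also holds for $n=2$, since all reduced words of the infinite dihedral group alternate.
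\end{remark}

\subsection{Affine types $\aff C$, $\aff B$ and $\aff D$}

Let $\check F_n(t)$ count, by the sum of their heights, the walks of length $n$ with minimum $0$ and no horizontal step. A superscript $e$ or $o$ restricts the count to walks with $h_n$ even or odd. A superscript $ee$ or $oo$ imposes this parity on both $h_0$ and $h_n$.

\begin{proposition}\label{prop:affBCD}
Up to adding polynomials in $t$, the series $\bar W^{FC}(t)$ for $W=\aff C_n$, $\aff B_{n+1}$ and $\aff D_{n+2}$ are respectively
\begin{gather*}
\frac{t^{n+1}\check F_n(t)}{1-t^{n+1}}+\frac{2t^{2n+3}}{1-t^2},\\
\frac{2t^{2n+2}\check F^o_n(t)+2t^{n+1}\check F^e_n(t)}{1-t^{2n+2}}+\frac{t^{2n+4}}{1-t}+\frac{t^{4n+2}}{1-t^{2n+1}},\\
\frac{4t^{2n+2}\check F^{oo}_n(t)+4t^{n+1}\check F^{ee}_n(t)}{1-t^{2n+2}}+\frac{2t^{2n+6}}{1-t^2}+\frac{2t^{4n+4}}{1-t^{2n+2}}.
\end{gather*}
Their coefficients are ultimately periodic, with periods dividing $2n+2$, $(2n+1)(2n+2)$ and $2n+2$ respectively.
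\end{proposition}

\begin{proof}
We may discard finitely many elements. By Corollary~\ref{cor:affine}, it suffices to count the long alternating involutions and the long zigzag involutions. These two sets are disjoint, because a long zigzag contains a hook.

A long alternating involution has no zero height and no double block. Its walk is obtained by raising by some $r\ge1$ a walk counted by $\check F_n$, which adds $r(n+1)$ to the length. By Proposition~\ref{prop:walks}, each fork must reach an odd height, and it then has two fillings. Summing over the values of $r$ allowed by this condition gives the first fraction in each line.

Now cut a zigzag into maximal runs of letters from one column. Commutations act only within runs, so the zigzag is an involution exactly when its runs, viewed as sets, form a palindrome. Consecutive runs differ, so there is then a middle run. It is flanked by equal runs, hence it is $z$ or $z'$. A long zigzag involution thus consists of a center $z$ or $z'$, followed by the next $k$ letters of $Z$ and preceded by their reversal. Each center and each $k$ give one element, or two if these $k$ letters stop in the middle of a fork.
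\begin{itemize}
\item In $\aff C_n$, both centers have one letter. There are two elements of each large odd length.
\item In $\aff B_{n+1}$, the centers $z'$ and $z$ have one and two letters, which gives one element of each large length. One stops inside the fork when $k\equiv n$ for the center $z'$, and when $k\equiv2n$ for the center $z$, modulo $2n+1$. This gives one more element at each large odd, respectively even, multiple of $2n+1$.
\item In $\aff D_{n+2}$, both centers have two letters, which gives two elements of each large even length. One stops inside a fork when $k\equiv n$ modulo $n+1$. This gives two more elements at each large multiple of $2n+2$.
\end{itemize}
These counts are the remaining fractions, up to polynomials. The periods can be read from the denominators.
\end{proof}

\end{document}
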